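# A short proof of the Iftimie–Purice theorem on the Peierls–Onsager effective Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iftimie and Purice proved that, on any compact energy interval, the spectrum of a periodic elliptic pseudodifferential operator in a weak magnetic field is determined exactly by an effective Hamiltonian on the lattice. The field need not be constant or slowly varying, and no gap is assumed. We give a short proof. We invert the Grushin problem at zero field, copy the inverse to each lattice cell in the gauge centred at that cell, and sum a Neumann series. No doubling of variables and no theorem of the magnetic pseudodifferential calculus is used.

## 1. The theorem

Let $\Gamma\subset\mathbb R^d$ be a lattice, $\Gamma^*$ its dual lattice, and $Q$ a half-open fundamental parallelepiped centred at $0$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$. We denote by $S^m$ the Hörmander class $S^m_{1,0}(\mathbb R^d\times\mathbb R^d)$, and by $BC^\infty$ the smooth functions that are bounded with all their derivatives. For a smooth real 1-form $A$, the magnetic quantization of [MP] is

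$$
\mathrm{Op}^A(a)u(x)=(2\pi)^{-d}\iint e^{i(x-y)\cdot\eta}\,\omega(x,y)\,a\big(\tfrac{x+y}2,\eta\big)u(y)\,dy\,d\eta,
\qquad \omega(x,y)=e^{-i\int_{[x,y]}A}.
$$

For $A=0$ this is the Weyl quantization $\mathrm{Op}(a)$.

**Hypotheses.** Fix $m>0$ and an integer $r>2d+m$. For $\epsilon$ near $0$, assume the following.

* **(A)** The real symbols $a_\epsilon$ form a bounded subset of $S^m$, and $a_\epsilon\to a_0$ in $S^m$ as $\epsilon\to0$. The symbol $a_0$ is $\Gamma$-periodic in $x$, and $a_0(x,\eta)\ge C^{-1}|\eta|^m$ for large $|\eta|$.
* **(B)** The fields $B_\epsilon=dA_\epsilon$ satisfy $\|B_\epsilon\|_{C^r}\to0$, and $A_0=0$. Here $\|\cdot\|_{C^r}$ is the supremum over $\mathbb R^d$ of the derivatives of order at most $r$.

Hypotheses H.1–H.6 of [IP] imply (A) and (B), with $a_\epsilon(x,\eta)=p_\epsilon(x,x,\eta)$. Indeed, H.3 and H.4 force $p_0$ to be independent of its first variable, so H.6 makes $a_0$ periodic.

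From now on $\omega$ is the phase of $A_\epsilon$. The kernel of $\mathrm{Op}^{A_\epsilon}(a_\epsilon)$ is $\omega$ times that of $\mathrm{Op}(a_\epsilon)$. It is Hermitian and decays rapidly off the diagonal, and it defines a symmetric operator in $L^2(\mathbb R^d)$ with domain $C_c^\infty$. Let $P_\epsilon$ be the closure of this operator. We shall see that $P_\epsilon$ is self-adjoint for small $\epsilon$, so it is the operator studied in [IP].

**Symbols acting on the lattice.** Let $F\in BC^\infty(\mathbb R^{2d};\mathbb C^{N\times N})$ be $\Gamma^*$-periodic in $\xi$. Then $F=\sum_{\alpha\in\Gamma}f_\alpha(x)e^{-i\alpha\cdot\xi}$, with coefficients rapidly decreasing in $\alpha$. Fourier inversion gives

$$
\mathrm{Op}^{A_\epsilon}(F)u(x)=\sum_{\alpha\in\Gamma}\omega(x,x-\alpha)\,f_\alpha(x-\tfrac\alpha2)\,u(x-\alpha). \tag{1}
$$

As in [IP], identify $c\in\ell^2:=\ell^2(\Gamma;\mathbb C^N)$ with the distribution $\sum_\gamma c(\gamma)\delta_\gamma$. This is the space called $\mathfrak V_0^N$ there. By (1), $\mathrm{Op}^{A_\epsilon}(F)$ acts on it as the matrix whose $(\gamma+\alpha,\gamma)$ entry is

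$$
\omega(\gamma+\alpha,\gamma)\,f_\alpha(\gamma+\tfrac\alpha2). \tag{2}
$$

**The Grushin operator.** For Schwartz functions $g_1,\dots,g_N$, put

$$
W_\epsilon c(x)=\sum_{\gamma\in\Gamma}\sum_{j=1}^N\omega(x,\gamma)\,g_j(x-\gamma)\,c_j(\gamma),
\qquad
\mathcal P_\epsilon=\begin{pmatrix}P_\epsilon-\lambda&W_\epsilon\\ W_\epsilon^*&0\end{pmatrix}.
$$

By Schur's test, the norm of $W_\epsilon:\ell^2\to L^2$ is bounded by Schwartz seminorms of the $g_j$. Applying this to derivatives shows that $W_0$ is bounded into every Sobolev space $H^s$. For real $\lambda$, the operator $\mathcal P_\epsilon$ is closed and symmetric in $\mathcal H=L^2\oplus\ell^2$.

**Theorem.** *Assume (A) and (B), and let $I\subset\mathbb R$ be a compact interval. There are $N\ge1$, functions $g_1,\dots,g_N\in C_c^\infty$ and $\epsilon_0>0$ such that the following hold for $|\epsilon|\le\epsilon_0$ and $\lambda\in I$.*

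1. *$P_\epsilon$ is self-adjoint, and $\mathcal P_\epsilon$ has a bounded self-adjoint inverse*
$$\mathcal E_\epsilon=\begin{pmatrix}E&E_+\\E_-&E_{-+}\end{pmatrix}.$$
2. *$\lambda\in\sigma(P_\epsilon)$ if and only if $0\in\sigma(E_{-+})$. Off the spectrum, $(P_\epsilon-\lambda)^{-1}=E-E_+E_{-+}^{-1}E_-$.*
3. *$E_{-+}=\mathrm{Op}^{A_\epsilon}(F_{\epsilon,\lambda})$ on $\ell^2$. The symbols $F_{\epsilon,\lambda}$ are Hermitian, $\Gamma^*$-periodic in $\xi$, independent of the gauge, and bounded in $BC^\infty(\mathbb R^{2d};\mathbb C^{N\times N})$ uniformly in $(\epsilon,\lambda)$.*
4. *$F_{0,\lambda}$ does not depend on $x$, and $F_{\epsilon,\lambda}\to F_{0,\lambda}$ in $BC^\infty$, uniformly in $\lambda$. The difference is $O(\epsilon)$ if $\|B_\epsilon\|_{C^r}=O(\epsilon)$ and $a_\epsilon-a_0=O(\epsilon)$ in $S^m$.*

Parts 1–3 contain the main theorem of [IP], which is Theorem 1.3 in the arXiv version. The Grushin structure and the limit in part 4 are not in that statement, but [IP] establishes them in the course of its proof. They are what makes $E_{-+}$ a meaningful effective Hamiltonian, so we prove them too.

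## 2. Previous work and what is new

For Schrödinger operators in a constant field, lattice reductions go back to Nenciu [N2] and to Helffer and Sjöstrand [HS]. The latter pose a Grushin problem on $L^2\oplus\ell^2$ using magnetic translations; see also [SZ, §5]. Gérard, Martinez and Sjöstrand [GMS] treated slowly varying fields by Buslaev's doubling of variables.

Iftimie and Purice [IP] removed the slow variation and allowed pseudodifferential operators. To my knowledge, their 87-page paper contains the only previous proof in this generality. It doubles the variables and develops an operator-valued magnetic calculus, with composition, boundedness and Beals-type inversion theorems. It then transfers the inverse to two Hilbert spaces of distributions, which it characterizes through magnetic Sobolev spaces.

Later work of Cornean, Iftimie and Purice [CIP] treats an isolated spectral island. Cornean, Helffer and Purice [CHP] treat an isolated Bloch family under a local gap condition, and also control the dynamics. Both papers use the magnetic calculus, and both need a gap hypothesis that the theorem above does not make.

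**What is new is the proof.** We invert $\mathcal P_\epsilon$ directly on $L^2\oplus\ell^2$ for a variable field, and we obtain the symbol from an explicit interpolation formula. The field enters through one elementary estimate, Lemma 3. The proof of the theorem uses no doubled operator, magnetic Sobolev space, magnetic composition formula, Beals criterion or Floquet theory. As a by-product, only $r$ derivatives of the field have to be controlled.

The form of $\mathcal P_\epsilon$ is taken from [HS]. Gluing regauged zero-field inverses is the idea of gauge-covariant magnetic perturbation theory [N1, N3, CP]. Summing a Neumann series in norms that measure off-diagonal decay is standard; compare [J].

Apart from basic functional analysis and Rellich's theorem, we use two textbook facts about the **non-magnetic** Weyl calculus [H, Ch. XVIII].

* **(F1)** The map $a\mapsto\mathrm{Op}(a)$ is continuous from $S^m$ to the bounded operators $H^m\to L^2$.
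* **(F2)** The elliptic operator $P_0$ is self-adjoint with domain $H^m$, and it satisfies Gårding's inequality $\langle P_0u,u\rangle\ge C^{-1}\|u\|_{H^{m/2}}^2-C\|u\|^2$.

## 3. Proof of the theorem

Put $\mathcal H^m=H^m\oplus\ell^2$. A function on $\mathbb R^d$ acts by multiplication on both summands of $\mathcal H$, on the second through its restriction to $\Gamma$. We use this for the weights $\langle x\rangle^n$, for $M_\xi=e^{i\xi\cdot x}$, and for the indicator function $\chi_\gamma$ of $\gamma+Q$.

We take $\epsilon$ so small that $\|B_\epsilon\|_{C^r}\le1$. The letter $\kappa_\epsilon$ denotes any quantity of the form

$$
C\|B_\epsilon\|_{C^r}+\big(\text{a continuous $S^m$-seminorm of }a_\epsilon-a_0\big).
$$

The constant and the seminorm may change from line to line and may depend on a decay exponent $n$. They never depend on $\epsilon$, on $\lambda\in I$, or on a lattice point. Thus each $\kappa_\epsilon$ is bounded and tends to $0$ with $\epsilon$.

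### Step 1. The zero-field problem

**Lemma 1.** *One can choose $g_1,\dots,g_N\in C_c^\infty$ so that $\mathcal P_0:\mathcal H^m\to\mathcal H$ is bijective for all $\lambda\in I$.*

*Proof.* Take an orthonormal basis $(g_j)_{j\ge1}$ of $L^2(Q)$ made of smooth functions compactly supported in the interior of $Q$, and keep its first $N$ elements. Then $W_0^*W_0=1$. The projection $\Pi_N=W_0W_0^*$ acts cell by cell and tends strongly to $1$.

The embedding $H^1(Q)\subset L^2(Q)$ is compact, so the norm $\tau_N$ of $1-\Pi_N:H^1(Q)\to L^2(Q)$ tends to $0$. Summing squares over the cells gives $\|(1-\Pi_N)v\|\le\tau_N\|v\|_{H^1}$ on $\mathbb R^d$. Splitting $v$ into its frequencies below and above $\rho$, we get

$$
\|(1-\Pi_N)v\|\le\big(\tau_N\langle\rho\rangle+\rho^{-m/2}\big)\|v\|_{H^{m/2}}.
$$

Choosing first $\rho$ and then $N$ makes the bracket as small as we like. If $W_0^*v=0$, the left side is $\|v\|$. By (F2) we can therefore fix $N$ so that

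$$
\langle(P_0-\lambda)v,v\rangle\ge\|v\|^2\qquad\text{whenever } v\in H^m,\ W_0^*v=0,\ \lambda\in I. \tag{3}
$$

Now suppose $\mathcal P_0(u,c)=(f,w)$. The operator $K=(P_0-\lambda)W_0$ is bounded, and $v=u-W_0w$ satisfies

$$
W_0^*v=0,\qquad (P_0-\lambda)v+W_0c=f-Kw.
$$

Pairing the second equation with $v$ and using (3) gives $\|v\|\le\|f-Kw\|$. Applying $W_0^*$ to it gives $c=W_0^*(f-Kw)-K^*v$. Hence $\|(u,c)\|\le C\|\mathcal P_0(u,c)\|$. Since $\mathcal P_0$ is self-adjoint on $\mathcal H^m$, it is bijective. ∎

The rest of the proof uses only that the $g_j$ are Schwartz functions for which $\mathcal E_0=\mathcal P_0^{-1}$ exists for all $\lambda\in I$.

**Lemma 2.** *For every even $k\ge0$, the operator $\langle x\rangle^k\mathcal E_0\chi_0:\mathcal H\to\mathcal H^m$ is bounded, uniformly in $\lambda\in I$.*

*Proof.* The operator $M_{-\xi}\mathcal P_0M_\xi$ is obtained from $\mathcal P_0$ by replacing $a_0(x,\eta)$ with $a_0(x,\eta+\xi)$ and $g_j$ with $M_{-\xi}g_j$. By (F1) and the bound on $W_0$, it is a norm-smooth function of $(\xi,\lambda)$ with values in the isomorphisms $\mathcal H^m\to\mathcal H$. Its inverse $M_{-\xi}\mathcal E_0M_\xi$ is therefore norm-smooth.

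Since $Q$ is bounded, $M_{-\xi}\chi_0$ is norm-smooth on $\mathcal H$. Hence the product $M_{-\xi}\mathcal E_0\chi_0:\mathcal H\to\mathcal H^m$ is norm-smooth. Its $\xi$-derivatives at $0$ are $(-ix)^\nu\mathcal E_0\chi_0$. The lemma follows because $\langle x\rangle^k$ is a polynomial and $I$ is compact. ∎

### Step 2. The field is small in the gauge centred at any cell

For $\gamma\in\Gamma$, define a unitary operator on both summands of $\mathcal H$ by

$$
U_\gamma u(x)=\omega(x,\gamma)\,u(x-\gamma).
$$

It satisfies $U_\gamma\chi_\alpha U_\gamma^*=\chi_{\gamma+\alpha}$. Put

$$
V_\gamma=U_\gamma^*\mathcal P_\epsilon U_\gamma-\mathcal P_0.
$$

**Lemma 3.** *For every integer $n\ge0$ there is an even $k$ with the following property. If $\langle x\rangle^ku\in\mathcal H^m$, then for every $\gamma\in\Gamma$ the vector $U_\gamma u$ lies in the domain of $\mathcal P_\epsilon$, and*

$$
\|\langle x\rangle^nV_\gamma u\|_{\mathcal H}\le\kappa_\epsilon\,\|\langle x\rangle^ku\|_{\mathcal H^m}.
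$$

*Proof.* Take an even $k>n+2r+d$. We may assume that $u$ has compact support and a smooth first component. Indeed, such vectors are dense for the norm on the right, this norm dominates that of $\mathcal H^m$, and $\mathcal P_\epsilon$ is closed.

*The phase.* Conjugation by $U_\gamma$ turns a kernel $\omega(x,y)G(x,y)$ into $\Omega_\gamma(x,y)G(x+\gamma,y+\gamma)$. Here, by Stokes' theorem,

$$
\begin{aligned}
\Omega_z(x,y)&:=\omega(z,z+x)\,\omega(z+x,z+y)\,\omega(z+y,z)\\
&=\exp\Big(-i\sum_{j,l}x_jy_l\iint_{s,t\ge0,\ s+t\le1}B_{\epsilon,jl}(z+sx+ty)\,ds\,dt\Big).
\end{aligned}\tag{4}
$$

The exponent and its $(x,y)$-derivatives of order at most $r$ are bounded by $C\|B_\epsilon\|_{C^r}\langle x\rangle\langle y\rangle$. Therefore

$$
|\partial_{x,y}^\nu(\Omega_\gamma-1)|\le\kappa_\epsilon\langle x\rangle^r\langle y\rangle^r\qquad(|\nu|\le r). \tag{5}
$$

This growth will be absorbed by the following consequence of $\langle x\rangle\le2\langle x-y\rangle\langle y\rangle$:

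$$
\langle x\rangle^{n+r}\langle y\rangle^{r-k}\langle x-y\rangle^{-k}\le C\langle x-y\rangle^{-d-1}\langle y\rangle^{-d-1}. \tag{6}
$$

We now bound each block of $\langle x\rangle^nV_\gamma\langle x\rangle^{-k}$. The lower right block is zero.

*The off-diagonal blocks.* Their kernels are $\langle x\rangle^n(\Omega_\gamma(x,y)-1)\langle y\rangle^{-k}$ times $g_j(x-y)$ or $\overline{g_j(y-x)}$, with one variable restricted to $\Gamma$. By (5) and (6), their Hilbert–Schmidt norms are at most $\kappa_\epsilon$.

*The upper left block.* Since $a_0$ is periodic, this block of $V_\gamma$ has kernel $(2\pi)^{-d}\int e^{i(x-y)\cdot\eta}\,b\,d\eta$, where

$$
b(x,y,\eta)=(\Omega_\gamma(x,y)-1)\,a_\epsilon\big(\gamma+\tfrac{x+y}2,\eta\big)+(a_\epsilon-a_0)\big(\gamma+\tfrac{x+y}2,\eta\big).
$$

Inserting the weights and integrating by parts in $\eta$ replaces $b$ by

$$
q=\langle x\rangle^n\langle y\rangle^{-k}\langle x-y\rangle^{-k}(1-\Delta_\eta)^{k/2}b.
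$$

By (A), (5) and (6),

$$
\iint|\partial_{x,y}^\nu q|\,dx\,dy\le\kappa_\epsilon\langle\eta\rangle^m\qquad(|\nu|\le r).
$$

Taking the Fourier transform in $(x,y)$, we can thus write

$$
q=\iint e^{i(s\cdot x+t\cdot y)}\,\hat q(s,t,\eta)\,ds\,dt,\qquad
|\hat q(s,t,\eta)|\le\kappa_\epsilon\langle(s,t)\rangle^{-r}\langle\eta\rangle^m.
$$

The weighted block therefore equals $\iint M_s\,\hat q(s,t,D)\,M_t\,ds\,dt$, where $\hat q(s,t,D)$ is a Fourier multiplier. The norm of $M_t$ on $H^m$ is at most $C\langle t\rangle^m$. By Plancherel's theorem, the norm of the block from $H^m$ to $L^2$ is at most

$$
\kappa_\epsilon\iint\langle(s,t)\rangle^{-r}\langle t\rangle^m\,ds\,dt.
$$

This integral is finite because $r>2d+m$. Its finiteness also justifies the exchange of integrals on test functions. ∎

### Step 3. Gluing

For an operator $T$ on $\mathcal H$, given by its blocks $\chi_\beta T\chi_\gamma$, put

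$$
|T|_n=\sum_{\alpha\in\Gamma}\langle\alpha\rangle^n\sup_{\gamma\in\Gamma}\|\chi_{\gamma+\alpha}T\chi_\gamma\|.
$$

Summing over block diagonals gives $\|T\|\le|T|_0$. Multiplying block matrices and using $\langle\alpha_1+\dots+\alpha_j\rangle\le j\max_i\langle\alpha_i\rangle$ gives

$$
|T_1\cdots T_j|_n\le j^n\sum_{i=1}^j|T_i|_n\prod_{l\ne i}|T_l|_0. \tag{7}
$$

Define, first on compactly supported vectors,

$$
T=\sum_{\gamma\in\Gamma}U_\gamma\,\mathcal E_0\chi_0\,U_\gamma^*,\qquad
R=\sum_{\gamma\in\Gamma}U_\gamma\,V_\gamma\mathcal E_0\chi_0\,U_\gamma^*.
$$

Their $(\gamma+\alpha,\gamma)$ blocks have norms $\|\chi_\alpha\mathcal E_0\chi_0\|$ and $\|\chi_\alpha V_\gamma\mathcal E_0\chi_0\|$. By Lemmas 2 and 3, these are at most $C_n\langle\alpha\rangle^{-n}$ and $\kappa_\epsilon\langle\alpha\rangle^{-n}$ respectively, for every $n$. Hence

$$
|T|_n\le C_n,\qquad |R|_n\le\kappa_\epsilon\qquad\text{for every }n.
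$$

Since $\mathcal P_\epsilon U_\gamma=U_\gamma(\mathcal P_0+V_\gamma)$ and $\sum_\gamma U_\gamma\chi_0U_\gamma^*=1$, we have

$$
\mathcal P_\epsilon T=1+R
$$

on compactly supported vectors. This extends to all of $\mathcal H$, because $T$ and $R$ are bounded and $\mathcal P_\epsilon$ is closed.

Choose $\epsilon_0$ so that $|R|_0\le\frac12$ for $|\epsilon|\le\epsilon_0$ and $\lambda\in I$. Then

$$
\mathcal E_\epsilon=T\sum_{j\ge0}(-R)^j
$$

is a bounded right inverse of $\mathcal P_\epsilon$. A surjective symmetric operator is self-adjoint and injective. So $\mathcal E_\epsilon$ is the inverse of $\mathcal P_\epsilon$, and it is self-adjoint. The operator $P_\epsilon\oplus0$ differs from $\mathcal P_\epsilon$ by a bounded symmetric operator, so $P_\epsilon$ is self-adjoint. This proves part 1.

With the same $\epsilon_0$ for all $n$, inequality (7) also gives

$$
|\mathcal E_\epsilon-T|_n\le|T|_n\,|R|_n\sum_{j\ge1}(j+1)^{n+1}2^{1-j}\le\kappa_\epsilon. \tag{8}
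$$

### Step 4. The spectrum

The identity $\mathcal P_\epsilon\mathcal E_\epsilon=1$ contains the equations

$$
(P_\epsilon-\lambda)E+W_\epsilon E_-=1,\qquad
(P_\epsilon-\lambda)E_++W_\epsilon E_{-+}=0,\qquad
W_\epsilon^*E_+=1.
$$

If $E_{-+}$ is invertible, the first two give

$$(P_\epsilon-\lambda)(E-E_+E_{-+}^{-1}E_-)=1.$$

If $P_\epsilon-\lambda$ is invertible, the last two give

$$-W_\epsilon^*(P_\epsilon-\lambda)^{-1}W_\epsilon\,E_{-+}=1.$$

A self-adjoint operator with a bounded one-sided inverse is invertible. This proves part 2.

### Step 5. The symbol

Remove the magnetic phase from the $N\times N$ entries of $E_{-+}$ by setting

$$
h(\alpha,\gamma)=\omega(\gamma,\gamma+\alpha)\,E_{-+}(\gamma+\alpha,\gamma)=(U_\gamma^*E_{-+}U_\gamma)(\alpha,0).
$$

The same operation applied to the lower right block of $T$ gives the $(\alpha,0)$ entry of the lower right block of $\mathcal E_0$. Call this entry $h_0(\alpha)$. By Lemma 2 and (8), for every $n$,

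$$
\|h_0(\alpha)\|\le C_n\langle\alpha\rangle^{-n},\qquad
\|h(\alpha,\gamma)-h_0(\alpha)\|\le\kappa_\epsilon\langle\alpha\rangle^{-n}. \tag{9}
$$

Fix a real $\theta\in C_c^\infty(\mathbb R^d)$ with $\sum_\gamma\theta(\cdot-\gamma)=1$ and $\theta=0$ on $\Gamma\setminus\{0\}$, so that $\theta(0)=1$. In lattice coordinates, one can take a product of copies of a function in $C_c^\infty(-1,1)$ whose integer translates sum to $1$. Define

$$
F_{\epsilon,\lambda}(x,\xi)=\sum_{\alpha,\gamma\in\Gamma}h(\alpha,\gamma)\,\theta\big(x-\gamma-\tfrac\alpha2\big)\,e^{-i\alpha\cdot\xi}. \tag{10}
$$

This function is $\Gamma^*$-periodic in $\xi$. At $\epsilon=0$ we have $h=h_0$, so

$$F_{0,\lambda}(x,\xi)=\sum_\alpha h_0(\alpha)e^{-i\alpha\cdot\xi}.$$

For fixed $x$ and $\alpha$, only a bounded number of $\gamma$ contribute to (10). Derivatives in $x$ fall on $\theta$, and derivatives in $\xi$ produce powers of $\alpha$. Thus (9) gives, for each multi-index $\nu$,

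$$
\|\partial^\nu F_{0,\lambda}\|_\infty\le C_\nu,\qquad
\|\partial^\nu(F_{\epsilon,\lambda}-F_{0,\lambda})\|_\infty\le\kappa_\epsilon.
$$

This proves part 4 and the uniform bounds in part 3.

The coefficient of $e^{-i\alpha\cdot\xi}$ in (10) equals $h(\alpha,\gamma)$ at $x=\gamma+\alpha/2$. By (2), $\mathrm{Op}^{A_\epsilon}(F_{\epsilon,\lambda})=E_{-+}$ on $\ell^2$.

Self-adjointness of $E_{-+}$ gives $h(\alpha,\gamma)^*=h(-\alpha,\gamma+\alpha)$. The substitution $(\alpha,\gamma)\mapsto(-\alpha,\gamma+\alpha)$ preserves $\gamma+\alpha/2$, so (10) is Hermitian.

Finally, replacing $A_\epsilon$ by $A_\epsilon+d\varphi$ multiplies $\omega(x,y)$ by $e^{i\varphi(x)-i\varphi(y)}$. It therefore replaces $\mathcal E_\epsilon$ by $e^{i\varphi}\mathcal E_\epsilon e^{-i\varphi}$ and leaves $h$ unchanged. This completes part 3 and the proof of the theorem. ∎

## 4. Three complements

The same argument gives the statements of [IP] on gaps, constant fields and simple bands. The Lipschitz estimate for spectra stated in [IP] under additional hypotheses is not part of the main theorem, and we do not treat it.

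**Corollary 1 (stability of gaps).** *If $I\cap\sigma(P_0)=\emptyset$, then $I\cap\sigma(P_\epsilon)=\emptyset$ for small $\epsilon$.*

*Proof.* Apply Lemmas 2 and 3 and Step 3 with $N=0$, so that $\mathcal P_\epsilon=P_\epsilon-\lambda$. ∎

**Corollary 2 (constant fields).** *Suppose that each $B_\epsilon$ is constant and each $a_\epsilon$ is $\Gamma$-periodic in $x$. Then $F_{\epsilon,\lambda}$ does not depend on $x$. The operator $\mathrm{Op}^{A_\epsilon}(F_{\epsilon,\lambda})$ is bounded and self-adjoint on $L^2(\mathbb R^d;\mathbb C^N)$, and has the same spectrum there as on $\ell^2$.*

*Proof.* By (4), $\Omega_z$ does not depend on $z$. Hence $U_\gamma^*\mathcal P_\epsilon U_\gamma$ and its inverse do not depend on $\gamma$. So $h(\alpha,\gamma)=h(\alpha)$, and (10) does not depend on $x$.

By (1), the operator on $L^2$ is the direct integral over $z\in Q$ of the matrices $\omega(z+\beta,z+\gamma)h(\beta-\gamma)$. Conjugation by the diagonal phases $\omega(z+\gamma,z)$ turns each of them into $\Omega_z(\beta,\gamma)h(\beta-\gamma)$. All fibres are therefore unitarily equivalent to the fibre at $z=0$, which is $E_{-+}$. ∎

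**Corollary 3 (a simple band).** *Suppose that $a_0(x,-\eta)=a_0(x,\eta)$. Let $\mu(\xi)$ be an everywhere simple Bloch eigenvalue of $P_0$, and suppose that $I$ contains its range and meets no other band. Then the theorem holds with $N=1$, a Schwartz function $g_1$, and $F_{0,\lambda}=\lambda-\mu(\xi)$.*

*Proof.* We recall the classical construction of a Wannier function; see [HS, P]. By perturbation theory and elliptic regularity on $\mathbb R^d/\Gamma$, the Bloch eigenfunctions for $\mu$ form a smooth line bundle $L$ over $\mathbb T^*=\mathbb R^d/\Gamma^*$. Its smooth sections are smooth functions of $(x,\xi)$.

Complex conjugation commutes with $P_0$, so it identifies $\overline L$ with the pullback of $L$ under $\xi\mapsto-\xi$. This map acts trivially on the torsion-free group $H^2(\mathbb T^*;\mathbb Z)$. Thus $c_1(L)=-c_1(L)$, so $c_1(L)=0$ and $L$ is trivial.

Let $\psi(x,\xi)$ be a smooth section normalized in $L^2(Q)$, and let $g_1$ be its mean over $\xi$. Since $\psi(x+\gamma,\xi)=e^{i\gamma\cdot\xi}\psi(x,\xi)$, integration by parts in $\xi$ shows that $g_1$ is a Schwartz function.

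With $\hat c(\xi)=\sum_\gamma c(\gamma)e^{-i\gamma\cdot\xi}$, the vector $W_0c$ is the mean of $\hat c(\xi)\psi(\cdot,\xi)$. So $W_0$ is an isometry onto the spectral subspace of the band, and $P_0W_0=W_0\Lambda$, where $\Lambda$ multiplies $\hat c$ by $\mu$. On the orthogonal complement of that subspace, $P_0-\lambda$ is invertible for $\lambda\in I$. The remaining part of $\mathcal P_0$ is unitarily equivalent to

$$
\begin{pmatrix}\Lambda-\lambda&1\\1&0\end{pmatrix},\qquad\text{whose inverse is}\qquad\begin{pmatrix}0&1\\1&\lambda-\Lambda\end{pmatrix}.
$$

Hence this $g_1$ can replace the functions of Lemma 1, and $\sum_\alpha h_0(\alpha)e^{-i\alpha\cdot\xi}=\lambda-\mu(\xi)$. ∎
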